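\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\proj}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vol}{\mathrm{vol}}
\newtheorem{result}{Result}

\begin{document}

\title{\bf Gauge Fixing without Gribov Ambiguities:\\
Recovering the Physical Projector for Every Compact Gauge Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The physical projector defines the propagator of a gauge invariant system
without gauge fixing. Villanueva, Govaerts and Lucio showed, in a solvable
model whose gauge group is the real line, that BFV-BRST quantisation gives the
same propagator if the gauge fixing is admissible. For compact groups the usual
gauge fixing fermions count each orbit infinitely often, while on the lattice
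the Gribov copies cancel. We prove that one quadratic gauge condition, imposed
after the addition of pure gauge variables, removes both defects. For every
compact gauge group, every invariant Hamiltonian and every time interval, it
selects almost every orbit exactly once and reproduces the physical projector.
The same condition gives a local, BRST invariant gauge fixing of lattice
Yang-Mills theory in any dimension, with a non negative Faddeev-Popov
determinant and no Gribov copies. In the continuum it has no copies either, and
in up to three dimensions it meets the generic orbit.
\end{abstract}

\section{Introduction}
\label{Sect1}

A gauge theory is written in terms of more variables than it has degrees of
freedom. Its amplitudes are integrals over gauge orbits, whereas locality and
covariance are manifest only in the redundant variables. Gauge fixing is meant
to reconcile the two descriptions, and BRST symmetry expresses what remains of
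gauge invariance once this has been done.

A gauge condition may miss some orbits, or meet them several
times~\cite{Gribov,Singer}. In a BRST invariant integral each intersection
carries the sign of the Faddeev-Popov determinant~\cite{Hirschfeld,Lee}.
Following Ref.~\cite{VGL}, we call a gauge fixing {\em admissible} if the signed
number of intersections equals one, disregarding a set of orbits of measure
zero. It is a stronger property that there be only one intersection.

The physical projector~\cite{Klauder} needs no gauge condition, and so provides
a standard against which gauge fixings can be tested. Villanueva, Govaerts and
Lucio~\cite{VGL} made this test in the helix model of Ref.~\cite{Lee}. For
conditions $\dot\xi=F(\xi)$ on the Lagrange multiplier, they found that the
BFV-BRST propagator agrees with the projector for admissible $F$, such as linear
functions, and disagrees for other choices. They took the view that Gribov
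problems have to be treated anew for each system. Govaerts and
Scholtz~\cite{GS} later gave an admissibility criterion for a larger class of
simple systems, and explained why the Fradkin-Vilkovisky theorem~\cite{FV} fails
in its unrestricted form. Other conditions on gauge fixing fermions are
discussed in Ref.~\cite{Rogers}.

The gauge group of the helix model is the real line. For a compact group the
difficulty is to find an admissible gauge fixing in the first place.
Shvedov~\cite{Shvedov} derived group averaging from the BRST inner product of
Ref.~\cite{BM} for a general Lie algebra. He observed that the topology of the
group forces one to restrict the integral over the multipliers by hand. On the
lattice, Neuberger~\cite{Neuberger} proved that the standard BRST integral over
a compact orbit vanishes. Known ways around this zero modify the BRST
weight~\cite{Testa}, leave a maximal torus unfixed~\cite{Schaden}, use
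stereographic gauge conditions~\cite{Smekal}, or average over the copies with
unequal weights~\cite{STT}. Copies remain in these schemes, as they do within
the Gribov region~\cite{Pereira}. The Laplacian gauge~\cite{VW} generically has
none. However, it selects the lowest mode of an eigenvalue problem, and its BRST
action is non local~\cite{vanBaal}.

The aim of this paper is to extend the equality of Ref.~\cite{VGL} to all
compact gauge groups, by means of a gauge condition which does not depend on the
system. We add pure gauge variables so that the gauge group becomes $GL(n,\CC)$
or $GL(n,\HH)$, and impose
\begin{equation}
\dot\xi=\xi^2\ ,\qquad\mbox{or in field theory}\qquad
\nabla^\mu B_\mu+B^\mu B_\mu=0\ ,
\label{eq:gauge}
\end{equation}
on the matrix valued multiplier $\xi$ or connection $B$. Two facts then combine.
The gauge transformation which enforces (\ref{eq:gauge}) obeys a linear
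equation, and is therefore unique. Moreover, the singular matrices have real
codimension two over $\CC$ and four over $\HH$, so that a generic solution
avoids them on a time interval, on a lattice, and in low dimensions.

Several ingredients are borrowed. The expression in (\ref{eq:gauge}) is that of
the Gervais-Neveu gauge~\cite{GN}, familiar from perturbation theory. The use of
the covariant Laplacian to choose a frame is due to Vink and Wiese~\cite{VW}, and
its quaternionic form for SU(2) appears in Ref.~\cite{vanBaal}. Auxiliary scalar
fields were used against Gribov ambiguities, with an algebraic gauge condition,
in Ref.~\cite{Slavnov}. The linearisation of Riccati equations and the theory of
induced representations are classical. What is new, to our knowledge, is that
they yield an ordinary local BRST gauge fixing which has no copies, involves no
restriction on any range of integration, and gives the exact physical propagator
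for every compact group.

Sect.~\ref{Sect2} defines the systems and their extension by pure gauge
variables. Sect.~\ref{Sect3} evaluates the BFV-BRST propagator, and shows that
for U(1) and SU(2) the gauges of Ref.~\cite{VGL} cannot be admissible at short
times without such an extension. Sect.~\ref{Sect4} proves the main equality,
together with a Fradkin-Vilkovisky theorem for an infinite dimensional family of
gauge fixing fermions. Lattice gauge theories are treated in Sect.~\ref{Sect5}
and smooth connections in Sect.~\ref{Sect6}. Conclusions follow in
Sect.~\ref{Sect7}.

\section{The Systems and their Dirac Quantisation}
\label{Sect2}

We set $\hbar=1$ and consider a time interval $[0,T]$ with $T>0$. A system
consists of a Hilbert space $\mathcal{H}$, a strongly continuous unitary
representation $\hat U$ of a Lie group $G$, and a self-adjoint Hamiltonian
$\hat H$ whose evolution commutes with $\hat U$. Its physical propagator is
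\begin{equation}
P_{\rm proj}(\psi_f,\psi_i)=\int_G dg\,
\langle\psi_f|e^{-iT\hat H}\hat U(g)|\psi_i\rangle\ .
\label{eq:Pproj}
\end{equation}
For compact $G$ the Haar measure is normalised to one, so that
$\proj=\int dg\,\hat U(g)$ is the physical projector. We also allow non compact
unimodular groups, for pairs of states such that (\ref{eq:Pproj}) converges
absolutely~\cite{GM}.

The helix model has
\begin{equation}
H=\tfrac12\left(p_x^2+p_y^2+p_z^2\right)+\tfrac12\omega^2(x^2+y^2)\ ,\qquad
\phi=p_z+g_0(xp_y-yp_x)\ ,
\label{eq:helix}
\end{equation}
with a coupling $g_0>0$, and the constraint $\phi$ generates $G=\R$. If $z$ is
given the period $2\pi/g_0$, the reduced theory is unchanged but the gauge group
becomes U(1). This variant already displays the difficulty addressed below.

Let $\K$ stand for $\CC$ or $\HH$, and let $\Gamma=GL(n,\K)$, regarded as a real
Lie group. Its Lie algebra is $M_n(\K)$, with the inner product
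$(X,Y)={\rm Re\,tr}\,X^\dagger Y$. The group $\Gamma$ is connected and
unimodular, and it is an open subset of $M_n(\K)$. Its Haar measure $dk$ is the
Lebesgue measure multiplied by a positive density $h(k)$, normalised by $h(1)=1$.
For $\K=\CC$ one has $h(k)=|\det k|^{-2n}$. The matrices of rank $n-j$ form a
submanifold of real codimension
\begin{equation}
2j^2\quad(\K=\CC)\ ,\qquad 4j^2\quad(\K=\HH)\ .
\label{eq:codim}
\end{equation}

Suppose that $G$ is a closed subgroup of $\Gamma$. Every compact Lie group is of
this kind, with $G\subset U(n)\subset Sp(n)$ for some $n$. We add to the system
a variable in $G\backslash\Gamma$ on which the Hamiltonian does not depend, and
constrain its momentum to vanish. In the quantum theory this is the passage to
the induced representation~\cite{Folland}. The extended states are the functions
$f:\Gamma\to\mathcal{H}$ with $f(gs)=\hat U(g)f(s)$ for $g\in G$ which are square
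integrable over $G\backslash\Gamma$. The invariant measure on the quotient is
normalised by $\int_\Gamma=\int_{G\backslash\Gamma}\int_G$. The new gauge group
is $\Gamma$, and it acts by
\begin{equation}
(\hat V(k)f)(s)=f(sk)\ .
\end{equation}
The operator $e^{-iT\hat H}$ acts on the values of $f$.

To transfer states to the extended system, fix any real function
$\beta\in C_c^\infty(\Gamma)$ of integral one, and put
\begin{equation}
(J\psi)(s)=\int_G dg\,\beta(gs)\,\hat U(g)^{-1}\psi\ .
\end{equation}
This is a smooth vector for $\hat V$, and $J$ commutes with time evolution.
Combining the integrals over $G$ and $G\backslash\Gamma$ gives
$\langle J\psi|f\rangle=\int_\Gamma ds\,\beta(s)\langle\psi|f(s)\rangle$. Hence
\begin{equation}
\begin{split}
a(k)&\equiv\langle J\psi_f|e^{-iT\hat H}\hat V(k)|J\psi_i\rangle\\
&=\int_\Gamma ds\int_G dg\,\beta(s)\,\beta(gsk)\,
\langle\psi_f|e^{-iT\hat H}\hat U(g)^{-1}|\psi_i\rangle\ .
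\end{split}
\label{eq:a}
\end{equation}
By Fubini's theorem $a$ is integrable, and integrating first over $k$ we obtain
\begin{equation}
\int_\Gamma dk\,a(k)=P_{\rm proj}(\psi_f,\psi_i)\ .
\label{eq:same}
\end{equation}
The extended system thus has the same physical propagator as the original one,
whatever the choice of $\beta$. If $G$ is compact, (\ref{eq:a}) also shows that
$a$ has compact support in $\Gamma$.

\section{BFV-BRST Quantisation}
\label{Sect3}

In this section $G$ is any connected unimodular matrix group, of dimension $N$,
so that the formulae apply to the extended system as well. The calculation
carries that of Refs.~\cite{VGL,Shvedov} over to a general group and a general
function $F$.

Choose a basis $e_a$ of the Lie algebra $\mathfrak g$, of unit volume for the
Haar measure. Write $[e_a,e_b]=f_{ab}{}^de_d$ and
$\hat U(e^{te_a})=e^{-it\hat\phi_a}$. A BFV wave function $\Phi(\xi,c,\theta)$
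takes values in $\mathcal{H}$, and depends on the multipliers $\xi^a$ and on two
sets of anticommuting ghosts $c^a$ and $\theta^a$. For a smooth map
$F:\mathfrak g\to\mathfrak g$, the BRST charge, the gauge fixing fermion and the
effective Hamiltonian are
\begin{align}
\hat Q_B&=c^a\hat\phi_a-\frac i2f_{ab}{}^dc^ac^b\frac{\partial}{\partial c^d}
-i\theta^a\frac{\partial}{\partial\xi^a}\ ,\\
\hat\Psi&=-iF^a(\xi)\frac{\partial}{\partial\theta^a}
-i\xi^a\frac{\partial}{\partial c^a}\ ,\qquad
\hat H_{\rm eff}=\hat H+i\{\hat\Psi,\hat Q_B\}\ .
\end{align}
The boundary conditions of Ref.~\cite{VGL} require the external states to be
annihilated by $\partial/\partial\xi^a$, $\partial/\partial\theta^a$ and $c^a$.
These states have the form $\psi\,c^1\cdots c^N$ and are BRST invariant. We take
$\psi$ to be a smooth vector.

The evolution is easily found in geometrical terms. Associate to $\Phi$ the
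differential form
\begin{equation}
\tilde\Phi=\hat U(k)^{-1}\,\Phi(\xi,\,dk\,k^{-1},\,d\xi)
\end{equation}
on $G\times\mathfrak g$, where $dk$ now denotes the differential of the matrix
$k$. With $c=dk\,k^{-1}$, one has $dc=c\wedge c$ and
$d\hat U(k)^{-1}=i\hat U(k)^{-1}c^a\hat\phi_a$. Therefore $i\hat Q_B$ becomes the
exterior derivative, while $i\hat\Psi$ becomes the contraction with the vector
field $Z$ defined by
\begin{equation}
\dot k=\xi k\ ,\qquad\dot\xi=F(\xi)\ .
\label{eq:flow}
\end{equation}
Cartan's formula gives $\hat H_{\rm eff}=\hat H-i\mathcal{L}_Z$. Since $\hat H$
commutes with the Lie derivative, the evolved state is
\begin{equation}
\tilde\Phi_T=e^{-iT\hat H}\varphi_{-T}^*\tilde\Phi_0\ ,\qquad
\tilde\Phi_0=\hat U(k)^{-1}\psi_i\,\vol\ .
\label{eq:evol}
\end{equation}
Here $\varphi_t$ is the flow of $Z$ and $\vol$ is the Haar volume form.

Let $\mathcal{D}\subset\mathfrak g$ be the open set of final values
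$\xi_f=\xi(T)$ for which the solution of $\dot\xi=F(\xi)$ is regular on $[0,T]$.
For such a value define the holonomy
\begin{equation}
W(\xi_f)=w(T)\ ,\qquad\dot w=\xi w\ ,\quad w(0)=1\ .
\end{equation}
It labels the orbit of $\xi(t)$ under gauge transformations which are trivial at
the end points, and is the non Abelian version of the Teichm\"uller parameter of
Ref.~\cite{VGL}.

The propagator is obtained by pairing (\ref{eq:evol}) with the final state and
integrating over multipliers and ghosts.\footnote{Only solutions which are
regular on $[0,T]$ are counted. If the complement of $\mathcal{D}$ has positive
measure, other prescriptions are possible, such as the continuation of solutions
through their poles. For the gauges of Sect.~\ref{Sect4} this complement has
measure zero.} The final state saturates the integral over $c$, so only the
restriction of $\tilde\Phi_T$ to $k=1$ contributes. Now
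$\varphi_{-T}(1,\xi_f)=(W^{-1},\xi(0))$, and inversion multiplies $\vol$ by
$(-1)^N$. Absorbing a constant phase into the ghost measure, we find
\begin{equation}
P^{[F]}_{\rm BRST}(\psi_f,\psi_i)=\int_{\mathcal{D}}
\langle\psi_f|e^{-iT\hat H}\hat U(W)|\psi_i\rangle\;W^*\vol\ .
\label{eq:PBRST}
\end{equation}
When this integral converges absolutely, the area formula turns it into
(\ref{eq:Pproj}) with the additional weight
\begin{equation}
m_F(k)=\sum_{W(\xi_f)=k}{\rm sign}\,\det dW(\xi_f)\ .
\label{eq:mult}
\end{equation}
The gauge fixing is admissible when this sum is finite and equal to one for
almost all $k$.

Now let $G$ be compact with $N>0$, and let $F$ respect the global symmetry,
$F(k\xi k^{-1})=kF(\xi)k^{-1}$. For U(1) this is no restriction. A Cartan
subalgebra is the fixed point set of a maximal torus, and is therefore preserved
by $F$. It follows that
\begin{equation}
W=\exp\gamma\ ,\qquad\gamma(\xi_f)=\int_0^Tdt\,\xi(t)\ .
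\end{equation}
The Jacobian of the exponential map is the product over positive roots
$\prod_\alpha[2\sin(\alpha(\gamma)/2)/\alpha(\gamma)]^2\geq0$, and almost every
group element has infinitely many logarithms. If $F$ has a bounded derivative,
then $d\gamma/T$ is uniformly close to the identity for small $T$, so that
$\gamma$ is an orientation preserving diffeomorphism of $\mathfrak g$. Hence
$m_F=+\infty$.

In rank one, no growth condition is needed to exclude admissibility. Take first
$G=U(1)$. Solutions do not cross, and $\partial\xi(t)/\partial\xi_f>0$. Thus
$\mathcal{D}$ is an interval, non empty for small $T$, which $\gamma$ maps
increasingly onto an interval $I_T$. There are two possibilities for the upper
end of $I_T$.

Suppose that $\int_L^\infty x\,dx/|F(x)|<\infty$ for some $L>0$. After $L$ is
increased, $F$ has no zero on $[L,\infty)$, so a solution visits this half line
during a single monotonic stretch. Therefore
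\begin{equation}
\gamma\leq LT+\int_L^\infty\frac{x\,dx}{|F(x)|}\ .
\end{equation}
Letting $T\to0$ and then $L\to\infty$ gives $\limsup_{T\to0}\sup I_T\leq0$.

Suppose instead that the integral diverges for every $L$. If $F$ has arbitrarily
large zeros, the constant solutions give $\sup I_T=\infty$. Otherwise choose
$L>0$ beyond the last zero, and let $T<\int_L^\infty dx/|F|$. For large $x_2$
there is an $x_1\in(L,x_2)$ with $\int_{x_1}^{x_2}dx/|F|=T$. The solution
running between these two values has
\begin{equation}
\gamma=\int_{x_1}^{x_2}\frac{x\,dx}{|F(x)|}\geq Tx_1\ .
\end{equation}
As $x_2\to\infty$, the point $x_1$ increases. If it stays bounded the integral
diverges, and if it does not the lower bound diverges. Again $\sup I_T=\infty$.

The lower end is treated in the same way. Consequently, either $I_T$ is unbounded
for all small $T$, and then $m_F=+\infty$, or its length tends to zero, and then
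most orbits are missed. For SU(2) and SO(3), the symmetry gives $F(xe)=f(x)e$
for every unit vector $e$, with $f$ odd. Then $m_F$ counts the logarithms which
lie in a ball of radius $\sup I_T$, where $I_T$ is the interval associated to
$f$, and the same alternative holds. We have shown the following.

\begin{result}\label{R1}
For $G=U(1)$, $SU(2)$ or $SO(3)$, every smooth gauge condition $\dot\xi=F(\xi)$
which respects the global symmetry is non admissible for all sufficiently
small $T$.
\end{result}

In particular, no function $F$ gives a gauge fixing of the periodic helix model
which is admissible at all times.

\section{The Physical Projector from an Admissible Gauge Fixing}
\label{Sect4}

We now apply (\ref{eq:PBRST}) to the extended system, with the external states
$J\psi_i$ and $J\psi_f$. The multiplier ranges over $M_n(\K)$, whose real
dimension is denoted by $N$. Consider
\begin{equation}
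F(\xi)=\xi^2+R(\xi)\ ,
\label{eq:F}
\end{equation}
where $R:M_n(\K)\to M_n(\K)$ is smooth and equal to a constant $R_\infty$ outside
a compact set. The gauge (\ref{eq:gauge}) is the case $R=0$.

Put $y(\tau)=W\,w(T-\tau)^{-1}$, and let a prime denote $d/d\tau$. Then
$y'=y\xi$ and $\xi'=-\xi^2-R$, so that the quadratic term cancels in the second
derivative:
\begin{equation}
y''=-y\,R(y^{-1}y')\ ,\qquad y(0)=1\ ,\quad y'(0)=\xi_f\ ,\quad y(T)=W\ .
\label{eq:y}
\end{equation}
Conversely, a solution of this initial value problem gives a regular solution
$\xi=y^{-1}y'$ of the gauge condition for as long as $y$ is invertible.

Let us first show that almost every solution is regular at all times. Let
$\mathcal{S}$ be the open set of pairs $(y,y')$ which have rank $n$ as $n\times2n$
matrices. Since $(y,y')=y\,(1,\xi)$, the matrix $\xi$ must tend to infinity when
one approaches a point of $\mathcal{S}$ at which $y$ is singular. Otherwise the
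limit would have rank less than $n$. If we set $R=R_\infty$ at such points,
(\ref{eq:y}) therefore defines a smooth vector field on all of $\mathcal{S}$.
Along a solution,
\begin{equation}
(y,y')'=(y,y')\begin{pmatrix}0&-R\\1&0\end{pmatrix}
\end{equation}
with $R$ bounded. Solutions can thus neither diverge nor lose rank in a finite
time, and the flow on $\mathcal{S}$ is complete.

By (\ref{eq:codim}), the pairs with singular $y$ form a finite union of
submanifolds of codimension at least two. The set which they sweep out under the
flow consequently has measure zero. This set is invariant under left
multiplication by $\Gamma$, so in the coordinates $(y,\xi)$ it is a product
$\Gamma\times\mathcal{Z}$. Hence $\mathcal{Z}$ has measure zero, and
$\mathcal{D}$ contains its complement. Furthermore, $W$ is the restriction to
$\mathcal{D}$ of the everywhere smooth map
\begin{equation}
Y:M_n(\K)\to M_n(\K)\ ,\qquad Y(\xi_f)=y(T)\ .
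\end{equation}

For $R=0$ the solution is $y=1+\tau\xi_f$, and
\begin{equation}
W=1+T\xi_f\ .
\label{eq:W}
\end{equation}
This map is injective, has the Jacobian $T^N>0$, and covers $\Gamma$ up to a set
of measure zero. From (\ref{eq:PBRST}) and (\ref{eq:same}) it follows that
\begin{equation}
\begin{split}
P^{[F]}_{\rm BRST}(J\psi_f,J\psi_i)
&=\int_{M_n(\K)}d^N\xi\;T^N\,h(1+T\xi)\,a(1+T\xi)\\
&=\int_\Gamma dk\,a(k)=P_{\rm proj}(\psi_f,\psi_i)\ .
\end{split}
\label{eq:main}
\end{equation}
The ghost determinant $T^Nh(1+T\xi)$ is positive, and all the integrals converge
absolutely.

The equality does not rest on exact solvability. Let $G$ be compact, and assume
that for some number $r$ and all $\xi$,
\begin{equation}
\tfrac12\left(R(\xi)+R(\xi)^\dagger\right)\leq r\ ,\qquad
0\leq r<\frac{\pi^2}{T^2}\ .
\label{eq:bound}
\end{equation}
Let $\kappa$ be a bound on the operator norm of $R$. Write $y=\ell+z$, where
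$\ell$ is the affine function of $\tau$ equal to $1$ at $\tau=0$ and to $Y$ at
$\tau=T$. Then $z$ vanishes at both ends and $-z''=yR$. In the norm of
$L^2(0,T)$, Wirtinger's inequality gives
\begin{equation}
\frac{\pi^2}{T^2}\|z\|^2\leq\|z'\|^2=\int_0^Td\tau\,(z,yR)
\leq r\|z\|^2+\kappa\|z\|\,\|\ell\|\ .
\end{equation}
Thus $\|y\|\leq C(1+|Y|)$. Substituting this in Taylor's formula,
\begin{equation}
T\xi_f=Y-1+\int_0^Td\tau\,(T-\tau)\,yR\ ,
\end{equation}
we obtain $|\xi_f|\leq C'(1+|Y(\xi_f)|)$. The constants depend only on $n$, $T$,
$r$ and $\kappa$.

The same estimate holds with $R$ replaced by $\lambda R$, for
$0\leq\lambda\leq1$. The map $Y$ is therefore proper, and properly homotopic to
(\ref{eq:W}), so that its degree is one. Its critical values have measure zero by
Sard's theorem, and so does $Y(\mathcal{Z})$. Hence $m_F=1$ almost everywhere on
$\Gamma$. Finally, $a$ has compact support in $\Gamma$ and $Y$ is proper, so the
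integrand of (\ref{eq:PBRST}) extends to a smooth function of compact support.
The area formula applies, and we arrive at the main statement of this paper.

\begin{result}\label{R2}
Let $G$ be a closed unimodular subgroup of $GL(n,\K)$, for instance any compact
Lie group, and let $\hat H$ be any invariant Hamiltonian.

(i) For every $T>0$, the condition $\dot\xi=\xi^2$ selects each gauge orbit of
multipliers of the extended system at most once, and almost every orbit exactly
once. Whenever (\ref{eq:Pproj}) converges absolutely, and so for all states if
$G$ is compact,
\[
P^{[F]}_{\rm BRST}(J\psi_f,J\psi_i)=P_{\rm proj}(\psi_f,\psi_i)\ .
\]

(ii) If $G$ is compact, every $F$ of the form (\ref{eq:F}) which obeys
(\ref{eq:bound}) is admissible and gives this same propagator.
\end{result}

The constant in (\ref{eq:bound}) is optimal. For $R=\pi^2/T^2$, equation
(\ref{eq:y}) gives $W=-1$ for every $\xi_f$, and the propagator vanishes.

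For compact $G$, no contribution is hidden on the exceptional set. Pair the
evolved wave function with a smooth extended state of compact support. The result
is a smooth function of $(t,\xi_f)$ wherever $y(t)$ is invertible. It vanishes
near every point at which $y(t)$ is singular, because the matrix elements of
$\hat V$ involved have compact support in $\Gamma$. Its extension by zero is
smooth, and by continuity it satisfies the evolution equation and the BRST
condition for all $\xi_f$.

The choice of $\K$ is essential. Over the real numbers, $1+\tau\xi_f$ crosses
zero for all $\xi_f<-1/T$. If these solutions are continued, $\ln|1+T\xi_f|$
covers the line twice with opposite orientations, which is the cancellation
noted in Ref.~\cite{VGL} for quadratic $F$. Over $\CC$ or $\HH$, almost every
straight line passes by the singular set.

Two examples require only one additional variable, namely
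$\CC^*=U(1)\times\R_+$ and $\HH^*=SU(2)\times\R_+$. Let $\xi_0$ be the multiplier
of the new constraint, and $\vec\xi$ the original multiplier, with one or three
components. The gauge condition reads
\begin{equation}
\dot\xi_0=\xi_0^2-|\vec\xi\,|^2\ ,\qquad
\frac{d\vec\xi}{dt}=2\,\xi_0\,\vec\xi\ .
\end{equation}
By Result~\ref{R1} the additional variable cannot be dispensed with in this
class of gauges. For the periodic helix model, (\ref{eq:main}) gives back the
reduced propagator of Ref.~\cite{VGL}, multiplied by the constant $g_0/2\pi$
which normalises plane waves on the circle.

\section{The Lattice Path Integral}
\label{Sect5}

We turn to field theory, where the gauge condition involves all components of
the connection. On a finite lattice every integral is finite dimensional. We
take $\K=\CC$ and a compact group $G\subset U(n)$.

Let the lattice be a finite connected graph without loops or multiple links. A
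non empty set of sites is {\em pinned}, meaning that gauge transformations are
trivial there, and the other sites are {\em free}. We assume that each free site
has at most one pinned neighbour. One may pin a single site of a periodic
lattice, or the first and last slices of a lattice with at least three time
steps. The link variables are $U_{xy}=U_{yx}^{-1}\in G$. The quantity to be
reproduced is $\int dU\,\Omega(U)$, where $\Omega$ is any integrable function
invariant under gauge transformations at the free sites. It may contain the
action, matter determinants, observables and boundary wave functions.

The extension of Sect.~\ref{Sect2} introduces $s_x\in\Gamma$ at the free sites,
with $s_x=1$ at the pinned ones. The pairs $(U_{xy},s_x)$ and
$(g_xU_{xy}g_y^{-1},g_xs_x)$, with $g_x\in G$, are identified. An extended
configuration is equivalently described by the local fields
\begin{equation}
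\cU_{xy}=s_x^{-1}U_{xy}s_y\in\Gamma\ ,\qquad
\sigma_x=Gs_x\in G\backslash\Gamma\ ,\qquad\sigma_x\,\cU_{xy}=\sigma_y\ .
\end{equation}
Gauge transformations act by $s_x\to s_xk_x$, and their orbits are in one-to-one
correspondence with the original ones. The invariant measure is the image of
$dU\,ds$. Traces around closed loops are the same for $\cU$ as for $U$.

At each free site define the gauge fixing function
\begin{equation}
\chi_x=\sum_{y\sim x}\left(1-\cU_{xy}\right)=s_x^{-1}(\Delta_Us)_x\ ,\qquad
(\Delta_Us)_x=\sum_{y\sim x}\left(s_x-U_{xy}s_y\right)\ ,
\label{eq:chi}
\end{equation}
where the sums run over the neighbours of $x$. The ghosts $c_x$, $\bar c_x$ and
the auxiliary field $b_x$ take values in the real vector space $M_n(\CC)$, and
vanish at pinned sites. The usual nilpotent BRST transformations are
\begin{equation}
\delta_Bs_x=s_xc_x\ ,\quad\delta_BU_{xy}=0\ ,\quad\delta_Bc_x=-c_x^2\ ,\quad
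\delta_B\bar c_x=b_x\ ,\quad\delta_Bb_x=0\ .
\end{equation}
For a gauge parameter $\alpha\geq0$ we use the nearest neighbour action
\begin{equation}
S_{\rm gf}=\delta_B\sum_x\left[i(\bar c_x,\chi_x)
+\frac\alpha2(\bar c_x,b_x)\right]\ .
\label{eq:Sgf}
\end{equation}
With the standard normalisation, the integral of $\Omega\,e^{-S_{\rm gf}}$ over
$b$, $c$ and $\bar c$ leaves
\begin{equation}
Z_\alpha[\Omega]=\int dU\,ds\;\Omega(U)\,\delta_\alpha(\chi)\,
{\det}_\R\,\cM\ ,\qquad
(\cM c)_x=\sum_{y\sim x}\left(c_x\cU_{xy}-\cU_{xy}c_y\right)\ .
\label{eq:Z}
\end{equation}
Here $\delta_\alpha$ is the normalised Gaussian of variance $\alpha$, and
$\delta_0$ is the Dirac measure. The Faddeev-Popov operator $\cM$ is complex
linear, so that
\begin{equation}
{\det}_\R\,\cM=\left|{\det}_\CC\,\cM\right|^2\geq0
\label{eq:pos}
\end{equation}
on every configuration.

Given matrices $\eta_x$ at the free sites, let $L_\eta$ be the operator
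$f_x\mapsto(\Delta_Uf)_x-f_x\eta_x$ on matrix valued functions which vanish at the
pinned sites. A direct substitution shows that
\begin{equation}
\cM c=s^{-1}L_\chi(sc)\ ,
\label{eq:conj}
\end{equation}
so $\cM$ and $L_\chi$ have the same determinant. Moreover, the equation
$\chi=\eta$ is a linear equation for the values of $s$ at the free sites,
\begin{equation}
L_\eta s=j\ .
\label{eq:lin}
\end{equation}
The source is $j_x=U_{xy}$ if $x$ has a pinned neighbour $y$, and $j_x=0$
otherwise.

The operator $L_0$ is Hermitian, and
$(f,L_0f)=\sum_{\rm links}|f_x-U_{xy}f_y|^2$. If this vanishes, $|f_x|$ is
constant, and hence zero. Thus $L_0>0$ for every $U$. It follows that $\chi=0$
has at most one solution on each orbit, and that $\det_\R\cM>0$ there. The
solution exists precisely when all the matrices $(L_0^{-1}j)_x$ are invertible.
The product of their determinants is a real analytic function of $U$, equal to
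one at $U=1$. For connected $G$ its zero set has measure zero, which settles the
case $\alpha=0$.

For $\alpha>0$ no orbit need be excluded. Fix any $U$. The polynomial
$\det_\CC L_\eta$ does not vanish at $\eta=0$, so (\ref{eq:lin}) defines a
rational function $s(\eta)$. We claim that $\det s_x(\eta)$ is not identically
zero, for any free site $x$.

Take a shortest path $x_0,x_1,\dots,x_p=x$ from the pinned set to $x$. Put
$\eta=0$ on the path and $\eta=-\lambda1$ at all other free sites. As
$\lambda\to+\infty$, block inversion shows that $L_\eta^{-1}$ tends to the inverse
of the compression of $L_0$ to $x_1,\dots,x_p$, extended by zero. Since the path
is shortest, only consecutive sites on it are neighbours, and only $x_1$ has a
pinned neighbour. That neighbour is $x_0$ alone, by assumption. The limit of
$s_{x_i}$ is therefore
\begin{equation}
q_i\,U_{x_ix_{i-1}}\cdots U_{x_1x_0}\ ,\qquad
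n_iq_i=q_{i-1}+q_{i+1}\ ,\quad q_0=1\ ,\quad q_{p+1}=0\ ,
\end{equation}
where the $q_i$ are numbers and $n_i$ is the number of neighbours of $x_i$. The
system for the $q_i$ is solvable, being the compression for $U=1$. If $q_p$
vanished, the recursion would give $q_0=0$. The limit of $s_x$ is thus
invertible, which proves the claim.

Consequently, the set $\mathcal{O}$ of those $\eta$ for which $L_\eta$ and all
the $s_x(\eta)$ are invertible has a complement of measure zero. By
(\ref{eq:conj}) and (\ref{eq:lin}), the map $s\mapsto\chi$ is a diffeomorphism
from $\{\det\cM\neq0\}$ onto $\mathcal{O}$. Its Jacobian with respect to the Haar
measure is (\ref{eq:pos}). Hence
\begin{equation}
\int ds\;\delta_\alpha(\chi)\,{\det}_\R\,\cM
=\int_{\mathcal{O}}d\eta\;\delta_\alpha(\eta)=1\ .
\label{eq:one}
\end{equation}

\begin{result}\label{R3}
For every compact $G\subset U(n)$, the local BRST exact action (\ref{eq:Sgf}) has
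a non negative Faddeev-Popov determinant.

(i) The condition $\chi=0$ meets each orbit at most once, and with a strictly
positive determinant. If $G$ is connected it meets almost every orbit, and
$Z_0[\Omega]=\int dU\,\Omega$.

(ii) For every $U$, the condition $\chi=\eta$ has exactly one solution $s$ for
almost every $\eta$. The identity (\ref{eq:one}) holds for every $U$ and every
$\alpha>0$, and $Z_\alpha[\Omega]=\int dU\,\Omega$.
\end{result}

Neuberger's argument does not apply because the extended orbits are not compact.
The physical links still belong to $G$ and keep their Haar measure.

Take for $\Omega$ the Wilson weight together with wave functions on the first and
last time slices. Then $\int dU\,\Omega$ is
$\langle\psi_f|\mathcal{T}^{N_t}\proj|\psi_i\rangle$, where $\mathcal{T}$ is the
transfer matrix and $N_t$ the number of time steps~\cite{Transfer}. So
(\ref{eq:Z}) reproduces the physical projector of lattice Yang-Mills theory, in
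particular for SU(3) in four dimensions.

Take instead a chain of sites $0,\dots,N_t$ with pinned ends, and
\begin{equation}
\Omega=\langle\psi_f|e^{-iT\hat H}\,
\hat U(U_{N_t,N_t-1}\cdots U_{1,0})|\psi_i\rangle\ .
\end{equation}
Writing $\cU_{i+1,i}=w_{i+1}w_i^{-1}$, the condition $\chi=0$ says that the second
differences of $w_i^{-1}$ vanish. This is a time slicing of (\ref{eq:y}) with
$R=0$, and under the hypotheses of Result~\ref{R3} it gives $P_{\rm proj}$ exactly
for every $N_t\geq3$.\footnote{The slicing
$\xi_{i-1}=\xi_i-\epsilon F(\xi_i)$ of Ref.~\cite{VGL} is not suitable here. For
quadratic $F$ it is not injective, and creates spurious solutions of order
$1/\epsilon$.}

\section{The Gauge Slice in the Continuum}
\label{Sect6}

Singer's obstruction~\cite{Singer} concerns a continuous choice of
representative on all orbits. It leaves open whether a local condition can have
no copies and miss only exceptional orbits. We show that this happens in up to
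three dimensions, provided that quaternions are used.

Let $M$ be a compact connected Riemannian manifold of dimension $d$, with a non
empty smooth boundary. An example is the product of $[0,T]$ and a closed spatial
manifold. Let $G\subset Sp(n)$ be compact and $\Gamma=GL(n,\HH)$. Denote by
$\mathcal{A}$ the space of smooth connections on the trivial $G$ bundle, with the
$C^\infty$ topology. The auxiliary field is a smooth map $s:M\to\Gamma$ with a
prescribed boundary value $s_0$ close to $1$, and the pairs $(A,s)$ are
identified as in Sect.~\ref{Sect5}. The gauge transformations are all the smooth
maps into $\Gamma$ which equal $1$ on $\partial M$, large ones included. With
$D=\nabla+A$, the extended connection is $B=s^{-1}Ds$, and
\begin{equation}
\nabla^\mu B_\mu+B^\mu B_\mu=s^{-1}D^\mu D_\mu s\ .
\label{eq:GN}
\end{equation}

The operator $-D^2$ with Dirichlet conditions is strictly positive, as was $L_0$.
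For each smooth $f:\partial M\to M_n(\HH)$ there is thus a unique smooth solution
$u_f$ of $D^2u=0$ with boundary value $f$. By elliptic regularity it depends
continuously on $A$ and $f$. The gauge condition forces $s=u_{s_0}$. It has
therefore at most one solution on each orbit, and has one exactly when $u_{s_0}$
is invertible everywhere. On the slice the Faddeev-Popov operator is
$c\mapsto s^{-1}D^2(sc)$, which is invertible.

To study existence, fix $A$ and a point $x\in M$. We first show that
$f\mapsto u_f(x)$ is onto $M_n(\HH)$. This is clear on the boundary. For an
interior point, suppose that a matrix $X$ is orthogonal to the range. Let $v$ be
the integrable solution of $-D^2v=X\delta_x$ which vanishes on $\partial M$.
Green's formula gives
\begin{equation}
0=(X,u_f(x))=-\int_{\partial M}(D_\nu v,f)
\end{equation}
for every $f$, where $D_\nu$ is the outward normal derivative. Both Cauchy data
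of $v$ therefore vanish, and $v$ may be continued by zero, as a solution, across
the boundary. We use Aronszajn's theorem~\cite{Aronszajn}: a solution of a smooth
linear system whose principal part is the scalar Laplacian vanishes on a
connected domain if it vanishes on a non empty open subset. Every component of
$M\setminus\{x\}$ meets $\partial M$, so $v=0$ away from $x$. Since $v$ is
integrable, $X=0$.

Choose smooth boundary functions $f_1,f_2,\dots$ whose real span is uniformly
dense. Rescale them so that
\begin{equation}
s_0(t)=1+\sum_{i\geq1}t_if_i\ ,\qquad|t_i|\leq1\ ,
\end{equation}
converges in $C^\infty$ uniformly in $t$, and stays in a prescribed neighbourhood
of $1$. Let the $t_i$ be independent and uniformly distributed. Since
$\nabla^2|u_f|^2=2|Du_f|^2$, the maximum principle gives $|u_f|\leq\sup|f|$. By
density, the matrices $u_{f_i}(x)$ span $M_n(\HH)$ at each $x$. By compactness of
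$M$, the first $p$ of them suffice at all points, for some $p$ depending on $A$.

Hold the $t_i$ with $i>p$ fixed. The map
$(x,t_1,\dots,t_p)\mapsto u_{s_0(t)}(x)$ is then a submersion. By
(\ref{eq:codim}), the set on which its value is singular is a finite union of
submanifolds of dimension at most $d+p-4$. This set does not meet $\partial M$,
where $s_0$ is invertible. For $d\leq3$ its projection onto the $p$ parameters has
measure zero. Thus, for each $A$, the matrix $u_{s_0(t)}$ is everywhere
invertible for almost all $t$.

The pairs $(A,t)$ with this property form an open set, so that Fubini's theorem
applies to any Borel probability measure $\mu$ on $\mathcal{A}$. For almost all
$t$, the property holds for $\mu$-almost all $A$. We may first mix $\mu$ with a
measure charging every point of a countable dense subset of $\mathcal{A}$, and
the property then holds on that subset too.

\begin{result}\label{R4}
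For every compact $G$ and every $d$, the condition
$\nabla^\mu B_\mu+B^\mu B_\mu=0$ meets each orbit at most once, and its
Faddeev-Popov operator is invertible on the whole slice. Let $d\leq3$, and let
$\mu$ be any Borel probability measure on $\mathcal{A}$. Then there are boundary
values $s_0$, arbitrarily close to $1$, for which the connections whose orbit
meets the slice form an open dense set of $\mu$-measure one.
\end{result}

For $G=SU(2)$, write $A$ in the frame in which $s$ is a positive function $\rho$.
The gauge condition becomes
\begin{equation}
\nabla^\mu\left(\rho^2A_\mu\right)=0\ ,\qquad\nabla^2\rho=|A|^2\rho\ ,
\end{equation}
which for $s_0=1$ is the Landau gauge to first order in $A$. These are van Baal's
equations for the Laplacian gauge~\cite{vanBaal}, with a boundary condition in
place of the eigenvalue. This replacement is what makes the local equations
sufficient, since there is no longer a lowest mode to be selected.

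\section{Conclusions}
\label{Sect7}

The agreement between BFV-BRST quantisation and the physical projector, found in
Ref.~\cite{VGL} for one Abelian model, holds for every compact gauge group and
every invariant Hamiltonian in the gauge (\ref{eq:gauge}). The agreement is exact
at all times and involves no cancellation between copies. It persists under
deformations of the gauge fixing fermion up to the optimal bound
(\ref{eq:bound}). On a finite lattice the same gauge makes the Faddeev-Popov
integral equal to one on every orbit, with a local BRST exact action and a non
negative determinant.

The construction requires pure gauge variables, which Result~\ref{R1} shows to be
necessary in rank one within the class of gauges considered. It also requires a
boundary or a pinned site. In the continuum we have considered smooth fields
only, and for $d\geq4$ we have proved uniqueness but not existence, since
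$u_{s_0}$ may then be singular on a set of codimension four.

All the amplitudes computed here are gauge invariant. Gauge variant correlation
functions may receive contributions from the ends of the non compact orbits, and
their Ward identities need a separate study. We make no claim about
renormalisability or about the continuum limit of the gauge fixed measure. The
action (\ref{eq:Sgf}) provides a non perturbative starting point for these
questions.

\end{document}
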